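\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\def\d{{\mathrm{d}}}
\def\sn{\mathop{\mathrm{sn}}\nolimits}
\def\cs{\mathop{\mathrm{cs}}\nolimits}

\begin{document}

\title[Complete energy-condition bounds]{Complete energy-condition bounds in cosmology: Hubble rates, distances and lookback times at many redshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catto\"en and Visser [arXiv:0712.1619] used the classical energy conditions to bound the Hubble parameter, Omega parameter, density, distance and lookback time, one quantity and one redshift at a time. We find \emph{all} the constraints that the energy conditions place on these quantities jointly, at any finite set of redshifts. At most three pairs of inequalities per redshift bin are necessary and sufficient. The result holds for any spatial curvature, for the null, weak, strong and dominant conditions and any band $w_-\leq w\leq w_+$, and for either the total fluid or the dark energy alone. When only distances are known, the first three conditions reduce (under a mild proviso) to tests on three neighbouring points, whereas no test on a bounded number of points can decide the dominant condition. We also obtain a test of the null condition that needs neither $H_0$ nor $\Omega_0$, and the exact region allowed for acoustic-scale observables, which is strictly smaller than the region given by Lewis and Chamberlain.

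\vskip 0.5cm
\end{abstract}
\maketitle

%---------------------------------------------------
\section{Introduction}
%---------------------------------------------------
The idea of constraining the expansion history by the energy conditions alone goes back to Visser~\cite{visser}, and was applied to distances and ages by Santos \emph{et al.}~\cite{santos}. Catto\"en and Visser~\cite{CV1} developed it into a family of bounds on $H(z)$, $\Omega(z)$, $\rho(z)$, $d(z)$ and $T(z)$, each in terms of $z$, $H_0$ and $\Omega_0$, and then extended these to a band of values of $w=p/\rho$~\cite{CV2}. Such bounds remain in use~\cite{CMW}. Sen and Scherrer~\cite{SS} imposed the weak condition on the dark energy alone, and Lewis and Chamberlain~\cite{LC} combined this with the distance to last scattering.

A set of measurements can pass such bounds and still be impossible. Here we look for the exact condition. Take redshifts $0=z_0<z_1<\dots<z_N$ and a \emph{table} of Hubble rates $H_i$, comoving distances $\chi_i$ and lookback times $T_i$. We show that the table comes from a universe obeying a given energy condition if and only if neighbouring rows satisfy inequalities of the form
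\begin{eqnarray}
H_{\min}(H_{i-1})\leq H_i\leq H_{\max}(H_{i-1}),\nonumber\\
\chi_{\min}(H_{i-1},H_i)\leq\Delta\chi_i\leq\chi_{\max}(H_{i-1},H_i),\\
T_{\min}(H_{i-1},H_i,\Delta\chi_i)\leq\Delta T_i\leq T_{\max}(H_{i-1},H_i,\Delta\chi_i),\nonumber
\end{eqnarray}
where $\Delta\chi_i=\chi_i-\chi_{i-1}$ and $\Delta T_i=T_i-T_{i-1}$. This is Theorem~\ref{T:main}. Because the inequalities are sufficient, every valid bound on these quantities at finitely many redshifts follows from them. In sections~\ref{S:dist}--\ref{S:rho} we eliminate unmeasured entries from the table in the cases of most practical interest.

The scope of the result should be kept in mind. We assume an exactly homogeneous and isotropic universe that expands throughout the range considered, and we treat the energy conditions as hypotheses to be tested. No observational data are analysed.

%---------------------------------------------------
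\section{Basic formulae}
%---------------------------------------------------
Consider an FLRW spacetime, with $8\pi G_N=c=1$. Put $x=1+z$ and $K=k/a_0^2=(\Omega_0-1)H_0^2$. Write the total density as $\rho=\rho_{\mathrm{known}}+3r$, where the two parts are separately conserved, $\rho_{\mathrm{known}}(x)$ is a given continuous function, and the energy condition is imposed on the part $3r$. The Friedmann equation is
\begin{equation}
H^2=B(x)+r(x),\qquad B(x)=\rho_{\mathrm{known}}(x)/3-Kx^2 .
\end{equation}
The \emph{total fluid} case of~\cite{CV1,CV2} is $B=-Kx^2$. To test the dark energy, one puts matter and radiation into $B$. The comoving distance and lookback time are
\begin{equation}
\chi=\int_1^x\frac{\d x}{H},\qquad T=\int_1^x\frac{\d x}{xH}.
\end{equation}
Let $\sn\chi=\sin(\sqrt K\chi)/\sqrt K$ and $\cs\chi=\cos(\sqrt K\chi)$, continued in the usual way to $K\leq0$. The remaining quantities bounded in~\cite{CV1} are Peebles' angular diameter distance, the density and the Omega parameter:
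\begin{equation}
d_P=\sn\chi,\qquad \rho=3(H^2+Kx^2),\qquad \Omega=1+Kx^2/H^2 .
\end{equation}
They are thus fixed by $K$ and the table. When $K>0$, formulae written in terms of $d_P$ refer to the branch $\sqrt K\chi<\pi/2$.

By conservation, the tested component has pressure $xr'-3r$. The energy conditions therefore take the following form.
\begin{description}
\item[NEC:] $xr'\geq0$, that is, $r$ is non-decreasing.
\item[WEC:] The NEC holds and $r\geq0$.
\item[SEC:] $xr'\geq\max(0,2r)$, that is, both $r$ and $r/x^2$ are non-decreasing.
\item[DEC:] $0\leq xr'\leq6r$. We discard the trivial solution $r\equiv0$, so that $r>0$. This is the case $(n_-,n_+)=(0,6)$ of a \emph{band} $w_-\leq w\leq w_+$, with $n_\pm=3(1+w_\pm)$ and $n_-<n_+$. A band requires $r>0$, with $r/x^{n_-}$ non-decreasing and $r/x^{n_+}$ non-increasing.
\end{description}
We call the first three conditions \emph{one-sided}. A function $r$ with the stated monotonicity and sign is \emph{admissible}. It is a \emph{history} if, in addition, $\inf(B+r)>0$ on $[1,x_N]$. The one-sided conditions permit upward jumps of $r$; we show in section~\ref{S:time} that these are harmless.

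The curves that saturate the conditions will be called \emph{slow} ($S_\lambda$) and \emph{fast} ($F_\mu$):
\begin{equation}
\begin{array}{ll}
\hbox{NEC, WEC:}& S_\lambda=\lambda\quad(\lambda\geq0\hbox{ for the WEC});\\
\hbox{SEC:}& S_\lambda=\max(\lambda,\lambda x^2);\\
\hbox{band:}& S_\lambda=\lambda x^{n_-},\quad F_\mu=\mu x^{n_+}\quad(\lambda,\mu>0).
\end{array}
\end{equation}
Let $\lambda(x)$ and $\mu(x)$ label the slow and fast curves through the point $(x,r(x))$. For the SEC, $\lambda=\min(r,r/x^2)$. In every case, $r$ is admissible exactly when $\lambda(x)$ is non-decreasing and, for a band, $\mu(x)$ is non-increasing.

The labels are continuous increasing functions of $r$. Hence maxima, minima, and bounded suprema and infima of admissible functions are admissible (provided, for a band, that they stay positive). So are convex combinations, by the list above. Admissible functions on adjacent intervals can be joined if they agree at the common end.

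Several ingredients of what follows are known. That the integrated bounds are not sufficient was stressed in~\cite{SS,LVR}, which give local conditions involving $H'(z)$; these need a differentiable reconstruction of the data. Two-point comparisons of $H$ underlie the $Om$ diagnostic~\cite{Om}. Binned dark-energy densities are used as estimators in~\cite{LZ,Kessler}, and in~\cite{LZ} they are tied to increments of distance. Our extremal histories are nonlinear analogues of the perfect splines of extremal interpolation~\cite{splines}, and we compare them by the classical single-crossing argument~\cite{KN}. To our knowledge the exact set of allowed tables has not been determined before.

%---------------------------------------------------
\section{Bounds on the Hubble parameter}
%---------------------------------------------------
Fix one bin $[\alpha,\beta]=[x_{i-1},x_i]$. The table supplies the end values $r_\alpha=H_{i-1}^2-B(\alpha)$ and $r_\beta=H_i^2-B(\beta)$. We always suppose that every $H_i$ is positive, that $\chi_0=T_0=0$, and that the end values have the sign the condition requires. Monotonicity of the labels gives
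\begin{equation}
\lambda_\alpha\leq\lambda_\beta,\qquad\hbox{and for a band also}\qquad\mu_\alpha\geq\mu_\beta .
\label{I}
\end{equation}
For the total fluid with $\Omega_0>0$, these are the Hubble bounds of~\cite{CV1} with the observer moved to $z_{i-1}$:
\begin{description}
\item[NEC, WEC:] $H_i^2+Kx_i^2\geq H_{i-1}^2+Kx_{i-1}^2$.
\item[SEC:] $H_i/x_i\geq H_{i-1}/x_{i-1}$.
\item[DEC:] The NEC bound, and $(H_i^2+Kx_i^2)/x_i^6\leq(H_{i-1}^2+Kx_{i-1}^2)/x_{i-1}^6$.
\end{description}
The gain comes from using both ends at once. Assume (\ref{I}), and define inside the bin
\begin{equation}
L_0=\max(S_{\lambda_\alpha},F_{\mu_\beta}),\qquad U=\min(S_{\lambda_\beta},F_{\mu_\alpha}).
\label{env}
\end{equation}
For a band, $L_0$ is slow and then fast, $U$ is fast and then slow, and both have the prescribed end values. For a one-sided condition we omit the $F$'s and assign the prescribed values at the two ends. In either case $L_0$ and $U$ are admissible. Any admissible $r$ with these end values has its labels between the end labels, so $L_0\leq r\leq U$.

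\paragraph{Technical point:} Keeping $H^2$ positive.

Call the bin \emph{regular} if $\inf(B+L_0)>0$. For the four classical conditions this is automatic when $B$ is non-decreasing, since their slow curves are non-decreasing too. That covers the total fluid with $K\leq0$, and dark energy with any realistic matter density and curvature. For the total-fluid NEC with $K>0$, the first bin is regular when $z_1<z_{\mathrm{NEC}}=\sqrt{\Omega_0/(\Omega_0-1)}-1$, the redshift at which the bound of~\cite{CV1} ends.

To cover all bins, take $\epsilon>0$ and let $\mathcal A_\epsilon$ be the set of admissible functions on the bin that have the prescribed end values and satisfy $B+r\geq\epsilon$. It is non-empty exactly when
\begin{equation}
B+U\geq\epsilon\quad\hbox{on }[\alpha,\beta].
\label{eps}
\end{equation}
Its greatest member is then $U$. Its pointwise infimum $L$ is admissible, and is therefore its least member. Explicitly, $L$ is the supremum of $L_0$, of the slow curves continued to the right from the points $(y,\epsilon-B(y))$ with $y\in[\alpha,\beta]$, and of the fast curves continued to the left from those points, whenever such curves exist. Indeed this supremum is admissible, is at least $\epsilon-B$, and lies below every member of $\mathcal A_\epsilon$.

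Every history with the prescribed end values belongs to $\mathcal A_\epsilon$ for all small $\epsilon$. In a regular bin $L=L_0$ for small $\epsilon$, so $\epsilon$ plays no role.

%---------------------------------------------------
\section{Bounds on the distance scales}
%---------------------------------------------------
The distance and time across the bin are
\begin{equation}
X[r]=\int_\alpha^\beta\frac{\d x}{\sqrt{B+r}},\qquad Y[r]=\int_\alpha^\beta\frac{\d x}{x\sqrt{B+r}} .
\end{equation}
On $\mathcal A_\epsilon$ both are continuous under almost-everywhere convergence, by dominated convergence. Both decrease when $r$ increases, strictly so unless the change is confined to a null set. Hence
\begin{equation}
X[U]\leq\Delta\chi_i\leq X[L].
\label{II}
\end{equation}
Every value in this range is attained by a convex combination of $U$ and $L$.

Here and in section~\ref{S:time} we give closed forms for the total fluid with $\Omega_0>0$ and a regular first bin, writing $x,H,\chi,d_P,T$ for the values at its far end. Any other regular bin is covered by the replacements $x\to\beta/\alpha$, $K\to K\alpha^2$, $\chi\to\Delta\chi_i/\alpha$, $T\to\Delta T_i$ and $(H_0,H)\to(H_{i-1},H_i)$.

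\begin{description}
\item[NEC, WEC:] Since $\d x/\d\chi=H$ and $H^2=r-Kx^2$, we have the familiar oscillator form of the Friedmann equation in conformal time,
\begin{equation}
\frac{\d^2x}{\d\chi^2}+Kx=\frac12\,r'(x).
\label{osc}
\end{equation}
On an arc of constant $r$ and length $X$, from $(x_a,H_a)$ to $(x_b,H_b)$, it follows that $x_b=x_a\cs X+H_a\sn X$ and $x_a=x_b\cs X-H_b\sn X$. Eliminating $\cs X$ gives $\sn X=(x_b^2-x_a^2)/(x_bH_a+x_aH_b)$. Thus (\ref{II}) reads
\begin{equation}
\fl
\frac{x^2-1}{H+x\sqrt{H^2+K(x^2-1)}}\leq d_P\leq\frac{x^2-1}{xH_0+\sqrt{H_0^2-K(x^2-1)}} .
\end{equation}
The upper bound is that of~\cite{CV1}. For $K=0$ the pair reduces to the elementary $z/H\leq d_P\leq z/H_0$.

\item[SEC:] On a slow curve $H/x$ is constant, so for every $K$
\begin{equation}
\frac{x\ln x}{H}\leq\chi\leq\frac{\ln x}{H_0}.
\end{equation}

\item[DEC:] Let $q=(\rho/\rho_0)^{1/6}\in[1,x]$. Then $U$ switches at $q$ and $L$ switches at $x/q$. For $K=0$ we have $q^3=H/H_0$, the Hubble rate is constant on slow arcs and grows as $x^3$ on fast arcs, and integration gives
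\begin{equation}
\frac12-\frac{3}{2q^2}+\frac{x}{q^3}\leq H_0\,d_P\leq\frac{x(3q^2-1)}{2q^3}-1 .
\end{equation}
For $1<q<x$, both sides strictly improve on the bounds $\frac12(1-x^{-2})\leq H_0d_P\leq z$ of~\cite{CV1}. For $K\neq0$, each side of (\ref{II}) is a sum of two of the elementary integrals evaluated there.
\end{description}

%---------------------------------------------------
\section{Bounds on the lookback time}
\label{S:time}
%---------------------------------------------------
Now fix $\Delta\chi_i$ in the range (\ref{II}). For an admissible curve $Z$, define its clipped version
\begin{equation}
\langle Z\rangle=\max\{L,\min(Z,U)\}\in\mathcal A_\epsilon .
\end{equation}
As $\lambda$ runs from $\lambda_\alpha$ to $\lambda_\beta$, the function $\langle S_\lambda\rangle$ rises continuously from $L$ to $U$. We may therefore choose
\begin{equation}
P=\langle S_\lambda\rangle\qquad\hbox{with}\qquad X[P]=\Delta\chi_i .
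\end{equation}
For a band, $\langle F_\mu\rangle$ likewise rises from $L$ to $U$ as $\mu$ runs from $\mu_\beta$ to $\mu_\alpha$, and we choose
\begin{equation}
Q=\langle F_\mu\rangle\qquad\hbox{with}\qquad X[Q]=\Delta\chi_i .
\end{equation}
For a one-sided condition we instead let $Q$ equal $L$ for $x<s$ and $U$ for $x\geq s$, with $s\in[\alpha,\beta]$ chosen so that $X[Q]=\Delta\chi_i$. This function also lies in $\mathcal A_\epsilon$. Each of these families is ordered, so $P$ and $Q$ are unique up to null sets.

Take any $r\in\mathcal A_\epsilon$ with $X[r]=\Delta\chi_i$. Its slow label is non-decreasing, so there is a point $x_c$ with $r\leq S_\lambda$ to its left and $r\geq S_\lambda$ to its right. Clipping preserves pointwise order and leaves $r$ unchanged, so the same holds with $P$ in place of $S_\lambda$. Since $X[r]=X[P]$,
\begin{equation}
\fl
Y[r]-Y[P]=\int_\alpha^\beta\left(\frac1x-\frac1{x_c}\right)\left(\frac{1}{\sqrt{B+r}}-\frac{1}{\sqrt{B+P}}\right)\d x\geq0,
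\end{equation}
because the two factors never have opposite signs.

With $Q$ the crossing is reversed: $r\geq Q$ on the left and $r\leq Q$ on the right. For a band this is because the fast label is non-increasing. For a one-sided condition it is just $L\leq r\leq U$, with $x_c=s$. The same identity now gives $Y[r]\leq Y[Q]$. Therefore
\begin{equation}
Y[P]\leq\Delta T_i\leq Y[Q].
\label{III}
\end{equation}

It remains to attain every value in (\ref{III}) at fixed $\Delta\chi_i$. If $\Delta\chi_i=X[L]$, then $P=Q=L$ almost everywhere and there is nothing to show. Otherwise consider
\begin{equation}
r_{\xi\eta}=(1-\eta)\,[(1-\xi)P+\xi Q]+\eta L\in\mathcal A_\epsilon,\qquad 0\leq\xi,\eta\leq1 .
\end{equation}
The function $(B+r)^{-1/2}$ is convex in $r$, so $X[r_{\xi0}]\leq\Delta\chi_i<X[L]=X[r_{\xi1}]$. In particular $r_{\xi0}$ exceeds $L$ on a set of positive measure, and $X[r_{\xi\eta}]$ increases strictly with $\eta$. There is thus a unique $\eta(\xi)$ for which it equals $\Delta\chi_i$. The graph of $\eta(\xi)$ is closed in the unit square, so $\eta(\xi)$ is continuous, and $\eta(0)=\eta(1)=0$. Along this path $Y$ varies continuously from $Y[P]$ to $Y[Q]$, and takes every value between.

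Finally, the functions chosen in the separate bins agree at the $x_i$, so they join to form a history. We have proved our main result.

\begin{theorem}
\label{T:main}
Fix $K$, $B$, and one of the NEC, WEC, SEC, DEC, or a band. A table $(z_i,H_i,\chi_i,T_i)$ is produced by a history if and only if, in every bin, (\ref{I}) holds and there is an $\epsilon>0$ for which (\ref{eps}), (\ref{II}) and (\ref{III}) hold. In a regular bin the conditions are simply (\ref{I}), (\ref{II}) and (\ref{III}), with $L=L_0$.
\end{theorem}

We now evaluate (\ref{III}). We assume strict inequality in (\ref{I}), since otherwise $L=U$ and the history in the bin is unique.

\begin{description}
\item[NEC, WEC:] As differentiation confirms, the time spent on an arc of constant $r>0$ is
\begin{equation}
\tau(r;x_a,x_b)=\frac{1}{\sqrt r}\,\ln\frac{x_b\left(\sqrt r+\sqrt{r-Kx_a^2}\right)}{x_a\left(\sqrt r+\sqrt{r-Kx_b^2}\right)} .
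\end{equation}
Put $C=\sqrt{1-Kd_P^2}$ and $R=\sqrt{x^2-2xC+1}$. The history $P$ is a single arc. By (\ref{osc}) its Hubble rates at the two ends are $(x-C)/d_P$ and $(xC-1)/d_P$, so $r=R^2/d_P^2$ on it. Using the identity
\[
x(R+x-C)(x+1-R)=(R+xC-1)(x+1+R),
\]
we find
\begin{equation}
T\geq\frac{d_P}{R}\,\ln\frac{x+1+R}{x+1-R}.
\label{Tlow}
\end{equation}
The history $Q$ has two arcs. They meet at the comoving distance $\sigma$ for which $\cs\sigma+H_0\sn\sigma=x\cs(\chi-\sigma)-H\sn(\chi-\sigma)$. The addition formulae give
\begin{equation}
\zeta\equiv\frac{\sn\sigma}{\cs\sigma}=\frac{1-xC+Hd_P}{Kxd_P+HC-H_0},\qquad s=\frac{1+H_0\zeta}{\sqrt{1+K\zeta^2}},
\end{equation}
and so
\begin{equation}
T\leq\tau(H_0^2+K;1,s)+\tau(H^2+Kx^2;s,x).
\end{equation}
For $K=0$ the two bounds become
\begin{equation}
\fl
\frac{d_P\ln x}{z}\leq T\leq\frac{\ln s}{H_0}+\frac{\ln(x/s)}{H},\qquad s=1+\frac{H_0(Hd_P-z)}{H-H_0}.
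\label{Tflat}
\end{equation}

\item[SEC:] The ratio $H/x$ is constant on $P$, and takes its two end values on $Q$. For every $K$,
\begin{equation}
\fl
\frac{z\,\chi}{x\ln x}\leq T\leq\frac{1-1/s}{H_0}+\frac{x/s-1}{H},\qquad \ln s=\frac{H_0(H\chi-x\ln x)}{H-xH_0}.
\end{equation}

\item[DEC:] The history $P$ is slow on an interval $[y,yx/q]$ and fast elsewhere. The history $Q$ is fast on an interval $[s,qs]$ and slow elsewhere. For $K=0$, the conditions $X[P]=X[Q]=d_P$ give
\begin{equation}
\frac1{y^2}=\frac{2H_0d_P-1+x/q^3}{3(x/q-1)},\qquad s=\frac{2(H_0d_P+1-x/q^3)}{3(1-q^{-2})}.
\end{equation}
In both histories the fast arcs take a total time $(1-q^{-3})/(3H_0)$. Hence
\begin{equation}
\frac{\ln(x/q)}{y^3}\leq H_0T-\frac{1-q^{-3}}{3}\leq\ln s+\frac{1}{q^3}\ln\frac{x}{qs}.
\end{equation}
For $K\neq0$ the fast arcs involve the hypergeometric integral of~\cite{CV1}.
\end{description}

\paragraph{Important remark:} The joint bounds are much stronger than the separate ones.

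Take $K=0$, $z=3$, $H=8H_0$ and $d_P=1/H_0$. These are the Einstein--de~Sitter values, and that model has $H_0T=7/12\approx0.583$. The formulae above give the following ranges for $H_0T$.
\begin{center}
\begin{tabular}{lcc}
\hline
 & From~\cite{CV1} & From Theorem~\ref{T:main}, using $H$ and $d_P$\\
\hline
NEC, WEC & $(0,\;1.386]$ & $[0.462,\;0.645]$\\
SEC & $(0,\;0.750]$ & $[0.541,\;0.604]$\\
DEC & $[0.328,\;1.386]$ & $[0.537,\;0.630]$\\
\hline
\end{tabular}
\end{center}
The same $H$ and $d_P$ with $H_0T=0.7$ pass every bound of~\cite{CV1}, for all four conditions. Yet no history with these values obeys even the NEC.

The ranges shrink quickly as rows are added. For the flat NEC, put $\ell=\ln(\beta/\alpha)$, and let $\theta\in[0,1]$ be the fraction of the bin that lies before the jump of $Q$. By (\ref{Tflat}),
\begin{equation}
Y[Q]-Y[P]=\left(H_{i-1}^{-1}-H_i^{-1}\right)\left[\ln(1-\theta+\theta e^\ell)-\theta\ell\right].
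\end{equation}
The square bracket and its $\ell$-derivative vanish at $\ell=0$, and its second derivative is at most $1/4$. It is therefore at most $\ell^2/8$ (this is Hoeffding's lemma). Summing over bins, \emph{the NEC together with the $H_i$ and $\chi_i$ confines each $T_i$ to an interval of length at most $\ell_{\max}^2/(8H_0)$}, however large the redshift.

\paragraph{Technical point:} Jumps in the density.

Given a history for a one-sided condition, replace $\lambda(x)$ by its piecewise linear interpolant on a fine mesh containing the $x_i$. The new function $r$ is admissible, has bounded pressure, and has the same $H_i$. In each mesh cell it lies above the slow curve through the left end, so by uniform continuity $H^2$ stays bounded away from zero. As the mesh is refined it converges almost everywhere to the original, so the $\chi_i$ and $T_i$ converge. Forbidding jumps therefore leaves the closure of the set of allowed tables unchanged.

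%---------------------------------------------------
\section{Bounds from distances alone}
\label{S:dist}
%---------------------------------------------------
Supernovae supply distances but not the $H_i$ or $T_i$. Call the distances $\chi_1,\dots,\chi_N$ \emph{compatible} with a condition if some history produces them. Here the one-sided conditions and the DEC behave very differently.

\paragraph{NEC, WEC, SEC:} Define the \emph{chord} of bin $i$ to be the slow curve that has $H^2>0$ on the closed bin and length $\Delta\chi_i$. If it exists it is unique; call its label $\bar\lambda_i$.

Every history has $\lambda(x_{i-1})\leq\bar\lambda_i\leq\lambda(x_i)$. Otherwise it would lie strictly on one side of the chord throughout the bin, and would have the wrong length. Conversely, given labels at the $x_i$ that interlace in this way, following the chord inside each bin defines a history.

If $B$ is non-decreasing, then any history has $H^2>0$ along $S_{\lambda_\alpha}$, and $X[S_{\lambda_\beta}]\leq\Delta\chi_i\leq X[S_{\lambda_\alpha}]$. The chord then exists by continuity. We obtain a criterion of generalized convexity, in the sense of Beckenbach~\cite{Beck}.

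\begin{theorem}
\label{T:chord}
For a one-sided condition, suppose that every bin has a chord. Then the distances are compatible if and only if
\begin{equation}
\bar\lambda_1\leq\bar\lambda_2\leq\dots\leq\bar\lambda_N .
\end{equation}
The attainable positive values of the $H_i$ are exactly those for which
\begin{equation}
\lambda(x_0)\leq\bar\lambda_1\leq\lambda(x_1)\leq\dots\leq\bar\lambda_N\leq\lambda(x_N).
\label{interlace}
\end{equation}
If $B$ is non-decreasing, the existence of the chords is itself necessary for compatibility.
\end{theorem}

Each comparison involves only three neighbouring points. For the total-fluid NEC, put $C_i=\cs\Delta\chi_i$, and if $K>0$ assume $\sqrt K\Delta\chi_i<\pi/2$. The solution of (\ref{osc}) with $r'=0$ through the ends of the bin has end slopes $(x_i-x_{i-1}C_i)/\sn\Delta\chi_i$ and $(x_iC_i-x_{i-1})/\sn\Delta\chi_i$. Its slope has at most one zero in the bin, and any zero is simple. So the chord exists exactly when $x_{i-1}/x_i<C_i<x_i/x_{i-1}$, and then
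\begin{equation}
\bar\lambda_i=\frac{x_i^2-2x_ix_{i-1}C_i+x_{i-1}^2}{\sn^2\Delta\chi_i}.
\label{chord}
\end{equation}

\paragraph{DEC and bands:} Suppose first that $B\geq0$, so that all bins are regular. It is necessary that $0<\Delta\chi_i<\int_\alpha^\beta B^{-1/2}\d x$, where the integral may be infinite. There is then one fast curve and one slow curve of length $\Delta\chi_i$. Let $A_i^-\leq A_i^+$ be their values at $\alpha$. A history lies between the slow and fast curves through $(\alpha,r_\alpha)$, so $r_\alpha\in[A_i^-,A_i^+]$.

Fix such an $r_\alpha$, and let $r_\beta$ increase through the range (\ref{I}). Both $X[U]$ and $X[L]$ decrease strictly and continuously, from the length of that slow curve to the length of that fast curve. They equal $\Delta\chi_i$ at unique values $r_\beta=\phi_i^-(r_\alpha)$ and $r_\beta=\phi_i^+(r_\alpha)$ respectively, and (\ref{II}) becomes $\phi_i^-(r_\alpha)\leq r_\beta\leq\phi_i^+(r_\alpha)$. The functions $\phi_i^\pm$ are continuous, having compact graphs. They are decreasing, because the envelopes (\ref{env}) increase with both end values.

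The set $I_i$ of values of $r(x_i)$ allowed by the first $i$ distances therefore obeys
\begin{equation}
\fl
I_0=(0,\infty),\qquad [l_i,h_i]=I_{i-1}\cap[A_i^-,A_i^+],\qquad I_i=[\phi_i^-(h_i),\,\phi_i^+(l_i)].
\label{rec}
\end{equation}
\emph{The distances are compatible if and only if none of these intersections is empty.}

This recursion carries information along the whole table. We now show that this cannot be avoided, for any $B$. Let $N\geq2$. Put $s_1=1$ and $s_N=x_N$, and choose $s_i\in(x_{i-1},x_i)$ for $1<i<N$. Let $r_*$ be continuous, slow on $[s_i,s_{i+1}]$ for odd $i$, and fast there for even $i$. Take $r_*(1)$ large enough for $r_*$ to be a history, and call its distances $\chi_i^*$.

Suppose a history $r$ reproduces $\chi_1^*,\dots,\chi_{N-1}^*$. The continuous ratio $f=r/r_*$ is non-decreasing on the slow arcs and non-increasing on the fast arcs. In each of the first $N-1$ bins, $f-1$ either vanishes identically or takes both signs. The first bin gives $f(x_1)\geq1$.

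If $i<N-1$ is odd, then $f$ rises and then falls in bin $i+1$, so its minimum there is at an end. Hence $f(x_i)\geq1$ forces $f(x_{i+1})\leq1$. In the same way, for even $i$, $f(x_i)\leq1$ forces $f(x_{i+1})\geq1$. By induction, throughout the last bin $f\geq1$ if $N$ is even, and $f\leq1$ if $N$ is odd. The distances
\begin{equation}
\chi_1^*,\ \dots,\ \chi_{N-1}^*,\ \chi_N^*+(-1)^N\delta
\label{bad}
\end{equation}
are therefore incompatible for every $\delta>0$.

Now omit any one distance, say the $j$th, and vary the $N-1$ parameters $\pi_1=\ln r_*(1)$ and $\pi_i=s_i$ $(1<i<N)$. To first order, varying $\pi_i$ shifts $\ln r_*$ by a constant to the right of $s_i$ and leaves it unchanged to the left. The distances are continuously differentiable in the parameters, with
\begin{equation}
\fl
\frac{\partial\chi_k}{\partial\pi_i}=\kappa_i\,[W(x_k)-W(s_i)]_+,\qquad W(x)=\int_1^x\frac{r_*\,\d x}{(B+r_*)^{3/2}} .
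\end{equation}
Here $[\,\cdot\,]_+$ is the positive part, $\kappa_1=-1/2$, and $\kappa_i=\pm(n_+-n_-)/(2s_i)$ for $i>1$.

A linear relation among the retained rows of this Jacobian is a vector $(\gamma_k)$, with $\gamma_j=0$, for which
\begin{equation}
\Psi(\omega)=\sum_{k=1}^N\gamma_k\,[W(x_k)-\omega]_+
\end{equation}
vanishes at $W(s_1),\dots,W(s_{N-1})$. It also vanishes at $W(s_N)$. On the image of bin $i$ under $W$, the function $\Psi$ is linear, with slope $b_i$ say. Continuity at $W(x_i)$ gives
\begin{equation}
\fl
b_i\,[W(x_i)-W(s_i)]=-b_{i+1}\,[W(s_{i+1})-W(x_i)],\qquad 1\leq i<N,
\end{equation}
and both square brackets are positive. So either all the $b_i$ vanish, or they are all non-zero and alternate in sign. Since $\gamma_k=b_{k+1}-b_k$, with $b_{N+1}=0$, the second case contradicts $\gamma_j=0$.

Thus $\gamma=0$ and the Jacobian is invertible. By the inverse function theorem, all values of the retained distances near the $\chi_k^*$ are produced by histories. There are only finitely many choices of $j$, so taking $\delta$ small in (\ref{bad}) proves the following.

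\begin{theorem}
\label{T:nonlocal}
For the DEC or any band, any $K$ and $B$, and any $N\geq2$ positive redshifts, there are $N$ comoving distances that are incompatible with the condition although every $N-1$ of them are compatible with it.
\end{theorem}

%---------------------------------------------------
\section{Bounds on the Omega parameter}
%---------------------------------------------------
So far $K=(\Omega_0-1)H_0^2$ has been an input. For the total-fluid NEC it can be bounded by the distances themselves. Let $d_1<\dots<d_N$ be the values of $d_P$, with $K<d_N^{-2}$, and define
\begin{equation}
u=\frac{x}{d_P},\qquad v=\frac{\cs\chi}{\sn\chi}=\sqrt{d_P^{-2}-K}.
\end{equation}
Thus $1/u$ is the usual angular diameter distance $d_A$, and $v$ decreases with redshift. By section~\ref{S:time} we may assume bounded pressure when deriving a non-strict inequality. From (\ref{osc}),
\begin{equation}
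\fl
\frac{\d u}{\d v}=x\cs\chi-H\sn\chi,\qquad\frac{\d}{\d\chi}\left(\frac{\d u}{\d v}\right)=-\frac12\,r'\sn\chi\leq0 .
\end{equation}
The slope $\d u/\d v$ tends to $1$ at the observer. Its averages over successive bins therefore satisfy
\begin{equation}
1\geq m_1\geq\dots\geq m_{N-1},\qquad m_i=\frac{u_i-u_{i+1}}{v_i-v_{i+1}} .
\label{slopes}
\end{equation}
Conversely, assume (\ref{slopes}). Join the points $(v_i,u_i)$ by straight lines, and use slope $m_0=1$ for $v>v_1$. In each bin this gives a positive solution $x(\chi)$ of (\ref{osc}) with $r'=0$, and $x(0)=1$. At $x_i$ the Hubble rate jumps by $(m_{i-1}-m_i)/d_i\geq0$. Whenever the chords exist, these arcs are the chords, and they form a history. So (\ref{slopes}) is then also sufficient.

To extract $K$, write $m_i=g_i\,(v_i+v_{i+1})$, where $g_i=(u_i-u_{i+1})/(d_i^{-2}-d_{i+1}^{-2})$ does not depend on $K$. Since $\d v_i/\d K=-1/(2v_i)$,
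\begin{equation}
\frac{\d}{\d K}\ln\frac{v_i+v_{i+1}}{v_{i+1}+v_{i+2}}=\frac{1}{2v_{i+1}}\left(\frac1{v_{i+2}}-\frac1{v_i}\right)>0 .
\end{equation}
Hence $m_i\geq m_{i+1}$, unless it holds for all $K$ or for none, is a lower bound on $K$ when $g_i>0$ and an upper bound when $g_i<0$. At the threshold the three points lie on a line $u=mv+b$, so that $d_P^{-2}=K+(u-b)^2/m^2$. The threshold is therefore the minimum value of the parabola through the three points $(u,d_P^{-2})$.

The remaining inequality $m_1\leq1$ is automatic if $u_1\leq u_2$. Otherwise it is a lower bound on $K$, since $v_1+v_2$ decreases with $K$.

\emph{The curvatures allowed by (\ref{slopes}) thus form an interval. Lower limits come from redshifts where $d_A$ is rising, and upper limits from redshifts where it is falling. If the interval is empty, the NEC is violated.} Rescaling all the distances merely rescales the interval. This test therefore needs neither $H_0$, nor $\Omega_0$, nor the magnitude offset of the supernovae.

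%---------------------------------------------------
\section{Bounds on the density}
\label{S:rho}
%---------------------------------------------------
\paragraph{Total fluid:} In~\cite{CV1} the NEC gives $\rho(z)\geq\rho_0$. When distances are known and the chords exist, (\ref{interlace}) and (\ref{chord}) give the sharp two-sided bound
\begin{equation}
3\bar\lambda_i\leq\rho(z_i)\leq3\bar\lambda_{i+1},\qquad 1\leq i<N .
\end{equation}
This also fixes the exact ranges of $H(z_i)$ and $\Omega(z_i)$.

\paragraph{Dark energy:} We adopt the setting of Lewis and Chamberlain~\cite{LC}. Space is flat, $B$ is positive and strictly increasing, the dark energy obeys the WEC, and the distance $\chi_{\mathrm{ls}}$ to last scattering at $x_{\mathrm{ls}}$ is fixed. We express the smallness of early dark energy by a ceiling $r\leq r_{\max}$, which may have any finite value. Put
\begin{equation}
\fl
G_1(\lambda)=\int_1^x\frac{\d y}{\sqrt{B(y)+\lambda}},\qquad G_2(\lambda)=\int_x^{x_{\mathrm{ls}}}\frac{\d y}{\sqrt{B(y)+\lambda}},\qquad 1<x<x_{\mathrm{ls}} .
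\end{equation}
The reference $\Lambda$CDM model has constant $r=r_\Lambda$, with $G_1(r_\Lambda)+G_2(r_\Lambda)=\chi_{\mathrm{ls}}$. At a single redshift, Table~I of~\cite{LC} restricts the pair $(\chi,H)$ to the region
\begin{equation}
\chi/\chi_\Lambda\geq\max\{1,\,H_\Lambda/H\}.
\label{LC}
\end{equation}

Apply Theorem~\ref{T:chord} to the two bins $[1,x]$ and $[x,x_{\mathrm{ls}}]$, with $r=H^2-B(x)$. The exact condition is $0\leq\bar\lambda_1\leq r\leq\bar\lambda_2\leq r_{\max}$, where $G_1(\bar\lambda_1)=\chi$ and $G_2(\bar\lambda_2)=\chi_{\mathrm{ls}}-\chi$. Both $G_1$ and $G_2$ are continuous and strictly decreasing. \emph{Hence $(\chi,H)$ is attainable if and only if $0\leq r\leq r_{\max}$ and}
\begin{equation}
\fl
\max\{G_1(r),\;\chi_{\mathrm{ls}}-G_2(r)\}\leq\chi\leq\min\{G_1(0),\;\chi_{\mathrm{ls}}-G_2(r_{\max})\}.
\label{exact}
\end{equation}
If $r>r_\Lambda$, then $\chi_{\mathrm{ls}}-G_2(r)>\chi_{\mathrm{ls}}-G_2(r_\Lambda)=\chi_\Lambda$. If $r<r_\Lambda$, then $(B+r_\Lambda)/(B+r)$ is strictly decreasing in $y$, so
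\begin{equation}
G_1(r)=\int_1^x\sqrt{\frac{B+r_\Lambda}{B+r}}\;\frac{\d y}{\sqrt{B+r_\Lambda}}>\frac{H_\Lambda}{H}\,\chi_\Lambda .
\end{equation}
The lower bound in (\ref{exact}) is therefore strictly stronger than (\ref{LC}) whenever $H\neq H_\Lambda$. The only attainable point on the boundary of (\ref{LC}) is the $\Lambda$CDM point. For measurements at several redshifts, (\ref{interlace}) with $\lambda(x_N)\leq r_{\max}$ is the exact joint condition.

%---------------------------------------------------
\section{Conclusions}
%---------------------------------------------------
We have replaced the separate necessary bounds of~\cite{CV1,CV2} by conditions that are necessary and sufficient for any finite table of Hubble rates, distances and lookback times, and hence also of densities and Omega parameters. They hold for any curvature, including closed universes beyond $z_{\mathrm{NEC}}$, and in the presence of any known matter sector. Within expanding FLRW cosmology, the energy conditions imply no further constraint on these quantities.

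With distances alone, the one-sided conditions reduce to comparisons of neighbouring chords, wherever the chords exist. The DEC can be decided by the recursion (\ref{rec}) when $B\geq0$, but by Theorem~\ref{T:nonlocal} it can never be decided from subsets of bounded size. The same methods give a calibration-free test of the NEC, and the exact form of the acoustic-scale bounds of~\cite{LC}.

Real measurements have errors. If a likelihood depends only on such a table, Theorem~\ref{T:main} turns its maximization over all histories obeying an energy condition into a finite-dimensional problem, with no parametrization of $w(z)$ and no binning error. Applying this to current data is left for future work.

%---------------------------------------------------
\section*{References}
%---------------------------------------------------
\end{document}
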